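\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Mac}{\mathfrak{S}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\KL}[2]{D(#1\,\|\,#2)}
\DeclareMathOperator{\cut}{cut}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\title[Approximating the Potts model at all temperatures]{On approximating the Potts model on regular graphs at all temperatures}
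\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider the Potts model on a $d$-regular graph with $N$ vertices and edge expansion $h$, conditioned on a neighbourhood of a mean-field equilibrium macrostate. We prove that, at every temperature, it is within Wasserstein distance $O(N/\sqrt d+N/h)$ of i.i.d.\ spins. The case of the complete graph is a theorem of He and Lok. We give a matching lower bound for typical regular graphs of large degree. With no expansion hypothesis, we obtain the error $O(N/\sqrt d)$ for a low-entropy mixture of product measures whose marginals are macrostates. For arbitrary interaction matrices, we prove an explicit high-temperature bound that holds up to the mean-field critical point. The main ingredient is a stability estimate for the Gibbs variational principle, proved by revealing the spins one at a time.
\end{abstract}

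\maketitle

\section{Introduction}\label{sec:intro}

The Potts model is a random colouring of a set of vertices in which interacting vertices tend to agree. Fix $q\ge3$, and let $V=[N]$ and $\Omega=[q]^V$. Given a symmetric \emph{interaction matrix} $J\in\R^{V\times V}$ and an \emph{inverse temperature} $\beta>0$, its \emph{Gibbs measure} is
\begin{equation}\label{eq:gibbs}
 \mu(\sigma)=\frac1Z\exp\Big\{\beta\sum_{u,v\in V}J_{uv}\one_{\sigma_u=\sigma_v}\Big\},\qquad\sigma\in\Omega .
\end{equation}
The choice $J_{uv}=1/N$ for all $u,v$ gives the \emph{Curie--Weiss--Potts model}.

When each vertex interacts weakly with many others, mean-field theory predicts that the spins within a phase are nearly independent. A strong way to test this is to ask how many vertices must be recoloured to make them exactly independent. This is measured by the \emph{Wasserstein distance}
\[
 d_W(\rho,\nu):=\min_{X\sim\rho,\,Y\sim\nu}\E\, d_H(X,Y)=\max_f\,\{\E_\rho f-\E_\nu f\},
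\]
where $d_H$ is the Hamming distance, the minimum is over couplings, and the maximum is over functions that are $1$-Lipschitz for $d_H$. He and Lok~\cite{HL} proved that each phase of the Curie--Weiss--Potts model is within distance $O(\sqrt N)$ of an i.i.d.\ measure. On other graphs, their results require a temperature high enough for the Glauber dynamics to contract.

In this paper, we extend the high-temperature approximation on general graphs up to the mean-field critical point, with a smaller constant (Theorem~\ref{thm:high}). Our main result extends the approximation within a phase, at all temperatures, from the complete graph to regular graphs with weak expansion (Theorem~\ref{thm:main}). A version in which the phase may vary from place to place holds on every regular graph (Theorem~\ref{thm:decomp}). Finally, we show that the order of the error is correct for typical regular graphs (Theorem~\ref{thm:lower}).

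We do not use a Markov chain. Instead, we reveal the spins in order, and consider the conditional law $p_v$ of the spin at $v$ given the earlier spins. The argument has three steps.
\begin{enumerate}
 \item The entropy and energy of any measure on $\Omega$ add up to the expected mean-field free energy of the random field $(p_v)$, plus a cross term involving martingale increments.
 \item The mean-field free energy penalises both the distance from $p_v$ to the nearest equilibrium macrostate and the edges across which that macrostate changes.
 \item On a $d$-regular graph, the cross term is at most a small multiple of these two penalties, plus $O(N/d)$.
\end{enumerate}
The third step is what allows several phases to coexist without a spectral gap assumption.

We write $|\cdot|$ for the Euclidean norm, and $\norm{\cdot}_F$ and $\norm{\cdot}_{\mathrm{op}}$ for the Frobenius and operator norms. Shannon entropy is denoted by $H$ and relative entropy by $\KL\cdot\cdot$. Let $\cS\subset\R^q$ be the probability simplex, with vertices $e_1,\dots,e_q$ and centre $\hat e$. The coordinates of $s\in\cS$ are written $s^{(k)}$. For $y\in\cS^V$, let $\nu_y$ be the product measure with marginals $(y_v)$. For $x\in\cS$, let $\nu_x$ be the i.i.d.\ measure with marginal $x$. Constants $c,C>0$ may change from line to line. They depend only on $\beta$, $q$, and the parameters $r,\delta$ where these appear, and never on the graph.

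\subsection{Potts model on general graphs}

The critical inverse temperature of the Curie--Weiss--Potts model is
\[
 \beta_c:=\frac{(q-1)\log(q-1)}{q-2}\in[\log4,\;q/2).
\]
Our first result shows that this constant controls every interaction matrix, including those with entries of both signs.

\begin{theorem}\label{thm:high}
Let $J$ be symmetric with zero diagonal and largest eigenvalue $\lambda$. If $\beta\lambda<\beta_c$, then
\[
 \KL{\mu}{\nu_{\hat e}}\le\frac{2\beta_c\beta^2}{(\beta_c-\beta\lambda)^2}\norm J_F^2
 \qquad\text{and}\qquad
 d_W(\mu,\nu_{\hat e})\le\frac{\beta\sqrt{\beta_c}}{\beta_c-\beta\lambda}\sqrt N\,\norm J_F .
\]
\end{theorem}

For comparison, let $J=A/N$, where $A$ is the adjacency matrix of a simple graph with $|E|$ edges, maximum degree $\Delta\ge2$ and largest eigenvalue $\lambda_1\le\Delta$. The bounds of Theorem~\ref{thm:high} and of~\cite[Theorem~1.2]{HL} are, respectively,
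\[
 \frac{\beta/\sqrt{\beta_c}}{1-\beta\lambda_1/(N\beta_c)}\sqrt{\frac{2|E|}N}
 \qquad\text{and}\qquad
 \frac{\beta\sqrt{q-1}}{1-\Delta\tanh(\beta/N)}\sqrt{\frac{2|E|}N},
\]
each valid when its denominator is positive. If $\tanh t\le1/2$, then concavity gives $\tanh t\ge t/\log3\ge t/\beta_c$. Hence the first bound applies whenever the second does, and is smaller by a factor of at least $\sqrt{(q-1)\beta_c}$. The threshold $\beta_c$ cannot be raised: on the complete graph with $\beta>\beta_c$, one colour dominates and the distance has order $N$.

\subsection{Potts model on regular graphs}

From now on, a \emph{$d$-regular graph} $G$ is given by a symmetric $0$--$1$ matrix $A$ with all row sums equal to $d\ge1$, and its Potts model is~\eqref{eq:gibbs} with
\[
 J=A/d .
\]
Loops are allowed, so the case $d=N$ is exactly the Curie--Weiss--Potts model. We assume $N\ge2$. The \emph{edge expansion} of $G$ is
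\[
 h:=\min_{0<|W|\le N/2}\frac{|\partial W|}{|W|}\le d,
\]
where $\partial W$ is the set of edges between $W$ and $V\setminus W$.

The \emph{equilibrium macrostates} are the maximisers of the mean-field free energy:
\[
 \varphi(s):=H(s)+\beta|s|^2,\qquad\Phi:=\max_{\cS}\varphi,\qquad\Mac:=\{s\in\cS:\varphi(s)=\Phi\}.
\]
There are $1$, $q+1$ or $q$ of them, according as $\beta<\beta_c$, $\beta=\beta_c$ or $\beta>\beta_c$ (see Theorem~\ref{thm:EW}).

\subsubsection*{Approximation within a phase.}
Let $S(\sigma):=N^{-1}\sum_ve_{\sigma_v}$ be the vector of colour proportions. For $x\in\Mac$ and $r>0$, set
\[
 B_x:=\{\sigma\in\Omega:|S(\sigma)-x|\le r\},\qquad
 \tilde\mu_x:=\mu(\,\cdot\mid B_x),\qquad\tilde\nu_x:=\nu_x(\,\cdot\mid B_x).
\]
We call $r$ \emph{admissible} for $x$ if $r<|x-y|$ for every $y\in\Mac\setminus\{x\}$.

\begin{theorem}\label{thm:main}
Let $\beta>0$ and $x\in\Mac$, and let $r$ be admissible for $x$. There is a constant $C$ such that, for every connected $d$-regular graph on $N\ge2/r^2$ vertices,
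\begin{equation}\label{eq:main}
 d_W(\tilde\mu_x,\nu_x)\le C\Big(\frac N{\sqrt d}+\frac Nh\Big)
 \qquad\text{and}\qquad
 \KL{\tilde\mu_x}{\nu_x}\le\frac{CN}h .
\end{equation}
The first bound also holds for $d_W(\tilde\mu_x,\tilde\nu_x)$. It holds as well for $d_W(\mu,\sum_{y\in\Mac}w_y\nu_y)$, for some probability vector $w$ which is uniform unless $\beta=\beta_c$.
\end{theorem}

The complete graph has $d=N$ and $h\ge N/2$, so Theorem~\ref{thm:main} contains the $O(\sqrt N)$ Wasserstein bounds of~\cite[Theorems~1.3 and~1.4]{HL}, and $r$ need not be small. The same order $\sqrt N$ holds on every regular graph with $d\ge cN$ and $h\ge\sqrt N$. In general, the error is $O(N/\sqrt d)$ as soon as $h\ge c\sqrt d$. Since $h\ge(d-\lambda_2(A))/2$, a spectral gap of order $d^{-1/2}$ for $J$ is enough. Nearly regular graphs are treated in Remark~\ref{rmk:irregular}.

\begin{remark}[Expansion is needed]
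The bound in~\eqref{eq:main} is $o(N)$ whenever $h\to\infty$, and no fixed lower bound on $h$ suffices for this. Take $\beta>\beta_c$ and the Cartesian product $K_n\,\square\,K_k$, with $k\ge2$ fixed and $n\to\infty$. Here $h\ge k/2$. The exponent in~\eqref{eq:gibbs} is within $O(1)$ of that of $k$ independent Curie--Weiss--Potts models on $n$ vertices. So, for distinct $x,y\in\Mac$, the vector $S$ is close to $x+(y-x)/k\notin\Mac$ with probability bounded below. The test function $N\dist(S,\Mac)$ then shows that $\mu$ is at distance of order $N$ from every mixture of the measures $\nu_x$, $x\in\Mac$. We do not claim that the rate $1/h$ is optimal.
\end{remark}

\subsubsection*{Graphs without expansion.}
In this example, different parts of the graph choose different phases. The next result shows that nothing else can go wrong. For $y\in\Mac^V$, let $\cut(y)$ be the number of edges $\{u,v\}$ with $y_u\ne y_v$.

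\begin{theorem}\label{thm:decomp}
For every $\beta>0$ there is a constant $C$ with the following property. Let $X\sim\mu$ be the Potts model on any $d$-regular graph. Then there is a function $\Lambda=\Lambda(X)$ with values in $\Mac^V$ such that
\[
 H(\Lambda)\le\frac{CN}d,\qquad\E\cut(\Lambda)\le CN,\qquad
 \E\,\KL{\mu(\,\cdot\mid\Lambda)}{\nu_\Lambda}\le\frac{CN}d .
\]
Consequently, $d_W(\mu,\E\nu_\Lambda)\le\E\,d_W(\mu(\,\cdot\mid\Lambda),\nu_\Lambda)\le CN/\sqrt d$.
\end{theorem}

Thus only a fraction $O(1/d)$ of the edges join different phases, and the arrangement of phases carries $O(1/d)$ bits per vertex. The latter order is attained by disjoint cliques when $\beta>\beta_c$.

\subsubsection*{Optimality.}
On the complete graph, a lower bound follows from the fluctuations of $S$, as observed in~\cite{HL}. When $d\ll N$, the quantity $N/\sqrt d$ is much larger than $\sqrt N$, and we use a different test function.

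\begin{theorem}\label{thm:lower}
Let $\beta,x,r$ be as in Theorem~\ref{thm:main}, and let $\delta>0$. There are $c,C,d_0>0$ such that every loopless $d$-regular graph with
\begin{equation}\label{eq:spectral}
 d\ge d_0,\qquad h\ge\delta d,\qquad\sum_{i=1}^N|\lambda_i(A)|\ge\delta N\sqrt d
\end{equation}
satisfies
\[
 cN/\sqrt d\le d_W(\tilde\mu_x,\nu_x)\le CN/\sqrt d .
\]
\end{theorem}

Since $\sum_{i\ge2}\lambda_i(A)^2=d(N-d)$, condition~\eqref{eq:spectral} holds for large $d\le N/2$ whenever $\max_{i\ge2}|\lambda_i(A)|=O(\sqrt d)$. This is the case with high probability for uniformly random $d$-regular graphs~\cite{CGJ,TY}. For these graphs, Theorem~\ref{thm:lower} determines the order of the distance in every equilibrium phase at every temperature.

\subsection{Related works}

\subsubsection*{Approximation by independent spins.}
The results of He and Lok~\cite{HL} rest on the form of Stein's method introduced by Reinert and Ross~\cite{RR} and by Bresler and Nagaraj~\cite{BN}. They also bound the mixing time of a restricted Glauber dynamics, which we do not study. Winstein~\cite{Win} recently found the order of the Wasserstein distance between the phases of exponential random graph models and Erd\H os--R\'enyi graphs. His lower bound, like ours, uses the single-site conditional laws.

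For exchangeable mean-field models, bounded relative entropy goes back to Ben Arous and Zeitouni~\cite{BZ}; see also~\cite{JKL}. Combined with Marton's inequality~\cite{Mar86}, this gives another route to the order $\sqrt N$ on the complete graph. Our concern is with graphs where the model does not reduce to the vector $S$.

\subsubsection*{Mean-field approximation of the free energy.}
Basak and Mukherjee~\cite{BM} proved that $\log Z=N\Phi+o(N)$ on regular graphs of growing degree. The closest quantitative work is that of Deb and Mukherjee~\cite{DM} on the Ising model ($q=2$). They obtain the error $O(N/d)$ and compare probabilities with those of the i.i.d.\ or Curie--Weiss model. At low temperature, they assume that $\lambda_2/\lambda_1$ is bounded away from $1$. With Marton's inequality, their high-temperature estimate yields an Ising analogue of Theorem~\ref{thm:high} with an unspecified constant.

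Sah, Sawhney, Stoner and Zhao~\cite{SSSZ} showed that cliques maximise ferromagnetic partition functions per vertex among simple $d$-regular graphs. The estimate $\log Z=N\Phi+O(N/d)$ can be deduced from this, and so can the order in Theorem~\ref{thm:high} for such graphs. We do not claim that estimate as new. The new part of Proposition~\ref{prop:stability} is the stability term, which describes all near-maximisers without any connectivity assumption, including at the first-order transition.

\subsubsection*{Mixtures of product measures.}
Eldan~\cite{Eld}, Eldan and Gross~\cite{EG} and Austin~\cite{Aus} decompose general low-complexity Gibbs measures into near-product measures whose marginals approximately solve the mean-field equation. Theorem~\ref{thm:decomp} is modelled on Austin's statement. In our more special setting, it identifies the marginals as global maximisers, bounds the interfaces, and has entropy errors of order $N/d$. Our field $(p_v)$ is a discrete relative of the adapted drift used in~\cite{Eld}. The sequential coupling, and its use with convex functions, are due to Marton~\cite{Mar86,Mar96}. Applying the entropy chain rule in a random order is a device familiar from Radhakrishnan~\cite{Rad}.

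\subsection{Organisation}

Section~\ref{sec:prelim} records facts about the macrostates and about revealing spins in order. Theorem~\ref{thm:high} is proved in Section~\ref{sec:general}. Section~\ref{sec:regular} establishes the stability estimate and then proves Theorems~\ref{thm:main}, \ref{thm:decomp} and~\ref{thm:lower}. One calculus lemma is left to Appendix~\ref{app}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Equilibrium macrostates}

We use the following description of $\Mac$. The inverse temperature in the cited papers is $2\beta$ in our notation.

\begin{theorem}[{\cite[Theorem~2.1]{EW}; see also~\cite{CET}}]\label{thm:EW}
If $\beta<\beta_c$, then $\Mac=\{\hat e\}$. If $\beta>\beta_c$, then $\Mac$ consists of the $q$ coordinate permutations of
\begin{equation}\label{eq:ordered}
 \Big(t,\frac{1-t}{q-1},\dots,\frac{1-t}{q-1}\Big)
\end{equation}
for some $t=t(\beta)\in[1-1/q,1)$. If $\beta=\beta_c$, then $\Mac$ consists of $\hat e$ and the $q$ permutations of~\eqref{eq:ordered} with $t=1-1/q$.
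\end{theorem}

Define $g:\cS\to\cS$ by $g^{(k)}(s):=e^{2\beta s^{(k)}}/\sum_je^{2\beta s^{(j)}}$. The following standard consequences are proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:macro}
For all $s\in\cS$ and $x\in\Mac$:
\begin{enumerate}
 \item $\KL s{\hat e}\ge\beta_c|s-\hat e|^2$;
 \item $\varphi(s)\le\Phi-\kappa\dist(s,\Mac)^2$, for some $\kappa=\kappa(\beta,q)>0$;
 \item $g(x)=x$ and $\KL sx\le C|s-x|^2$.
\end{enumerate}
\end{lemma}

\subsection{Revealing the spins in order}

Let $\rho$ be any probability measure on $\Omega$, let $X\sim\rho$, and let $\cF_v$ be the $\sigma$-field generated by $X_1,\dots,X_v$. Define
\[
 \chi_v:=e_{X_v},\qquad p_v:=\E[\chi_v\mid\cF_{v-1}],\qquad\eta_v:=\chi_v-p_v,\qquad\zeta_v:=\sum_{u<v}J_{uv}\eta_u .
\]
The $\eta_v$ are martingale differences with $\E|\eta_v|^2=1-\E|p_v|^2\le1$. By orthogonality,
\begin{equation}\label{eq:zeta}
 \sum_v\E|\zeta_v|^2\le\sum_{u<v}J_{uv}^2\le\tfrac12\norm J_F^2 .
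\end{equation}
Since $\rho(X)=\prod_vp_v^{(X_v)}$, we also have the chain rules
\begin{equation}\label{eq:chain}
 H(\rho)=\sum_v\E H(p_v),\qquad\KL\rho{\nu_y}=\sum_v\E\KL{p_v}{y_v}.
\end{equation}

\begin{lemma}[Marton's coupling]\label{lem:marton}
Let $y\in\cS^V$ have positive entries. There is a coupling of $X\sim\rho$ and $Y\sim\nu_y$ such that $\Pp(Y_v\ne X_v\mid X)\le|p_v-y_v|/\min_ky_v^{(k)}$ for every $v$, and
\[
 \E\,d_H(X,Y)=\frac12\sum_v\E\norm{p_v-y_v}_1\le\sqrt{\frac N2\KL\rho{\nu_y}} .
\]
\end{lemma}

\begin{proof}
Given $X$, and independently for each $v$, set $Y_v=X_v$ with probability $\min\{1,y_v^{(X_v)}/p_v^{(X_v)}\}$. Otherwise, draw $Y_v$ from the distribution proportional to $(y_v-p_v)_+$. Given $(X_u,Y_u)_{u<v}$, the spin $X_v$ has law $p_v$, so $(X_v,Y_v)$ is a maximal coupling of $p_v$ and $y_v$. Hence $Y\sim\nu_y$ and the equality holds. The conditional bound follows from $(1-a/b)_+\le|a-b|/a$ for $a,b>0$. The last inequality follows from Pinsker's inequality, Cauchy--Schwarz and~\eqref{eq:chain}.
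\end{proof}

For $y,z\in(\R^q)^V$, write $\ip y{Jz}:=\sum_{u,v}J_{uv}\ip{y_u}{z_v}$, and identify $x\in\R^q$ with a constant array. The exponent in~\eqref{eq:gibbs}, evaluated at $X$, is then $\beta\ip\chi{J\chi}$.

\begin{lemma}[Energy identity]\label{lem:energy}
For every $x\in\R^q$,
\[
 \E\ip{\chi-x}{J(\chi-x)}=\E\ip{p-x}{J(p-x)}+2\sum_v\E\ip{\zeta_v}{p_v-x}+\sum_vJ_{vv}\E|\eta_v|^2 .
\]
\end{lemma}

\begin{proof}
Expand $\chi-x=(p-x)+\eta$. We have $\E\ip{\eta_u}{\eta_v}=0$ for $u\ne v$. We also have $\E\ip{\eta_u}{p_v-x}=0$ for $u\ge v$, because $p_v$ is then $\cF_{u-1}$-measurable.
\end{proof}

\section{Potts model on general graphs}\label{sec:general}

When there is a single macrostate, Cauchy--Schwarz is enough to control the cross term in Lemma~\ref{lem:energy}.

\begin{proof}[Proof of Theorem~\ref{thm:high}]
Take $\rho=\mu$, and put $D:=\KL\mu{\nu_{\hat e}}$ and $U:=\sum_v\E|p_v-\hat e|^2$. By~\eqref{eq:chain} and Lemma~\ref{lem:macro}(1), we have $U\le D/\beta_c$.

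Let $Q:=\ip{\chi-\hat e}{J(\chi-\hat e)}$, viewed as a function on $\Omega$. Since $\ip{e_j-\hat e}{e_k-\hat e}=\one_{j=k}-1/q$, the density of $\mu$ with respect to $\nu_{\hat e}$ is $e^{\beta Q}/\E_{\nu_{\hat e}}e^{\beta Q}$. The diagonal of $J$ vanishes, so $\E_{\nu_{\hat e}}Q=0$ and $\lambda\ge0$. Jensen's inequality gives $\E_{\nu_{\hat e}}e^{\beta Q}\ge1$, and hence $D\le\beta\E_\mu Q$. By Lemma~\ref{lem:energy} and~\eqref{eq:zeta},
\[
 D\le\beta\lambda U+\beta\norm J_F\sqrt{2U}\le\frac{\beta\lambda}{\beta_c}D+\beta\norm J_F\sqrt{\frac{2D}{\beta_c}} .
\]
Solving for $\sqrt D$ gives the first bound. The second follows from Lemma~\ref{lem:marton}.
\end{proof}

\section{Potts model on regular graphs}\label{sec:regular}

In this section $J=A/d$. Thus $J$ has row sums $1$, $\norm J_{\mathrm{op}}=1$ and $\norm J_F^2=N/d\ge1$. For a probability measure $\rho$ on $\Omega$, define
\begin{equation}\label{eq:G}
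 \cG(\rho):=H(\rho)+\beta\,\E\ip\chi{J\chi}=\log Z-\KL\rho\mu .
\end{equation}
Let $\ell_v$ be the point of $\Mac$ nearest to $p_v$, with ties broken by a fixed rule. We call it the \emph{label} of $v$, and note that it is $\cF_{v-1}$-measurable. The two penalties mentioned in the introduction are
\[
 U:=\sum_v\E|p_v-\ell_v|^2,\qquad T:=\sum_{u,v}J_{uv}\E|\ell_u-\ell_v|^2 .
\]

\subsection{Stability of the variational principle}

\begin{proposition}\label{prop:stability}
For every $d$-regular graph and every probability measure $\rho$ on $\Omega$,
\[
 \cG(\rho)\le N\Phi+\frac{CN}d-c\,(U+T).
\]
\end{proposition}

The main step is the following bound on the cross term. It is essential that the coefficient of $U+T$ can be made as small as we wish.

\begin{lemma}\label{lem:cross}
For every $\theta>0$,
\[
 \sum_v\E\ip{\zeta_v}{p_v}\le\theta\,(U+T)+\frac{1+\log(q+1)}\theta\cdot\frac Nd .
\]
\end{lemma}

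\begin{proof}
Write $p_v=(p_v-\ell_v)+\ell_v$. By $ab\le\theta a^2+b^2/(4\theta)$ and~\eqref{eq:zeta},
\begin{equation}\label{eq:cross1}
 \sum_v\E\ip{\zeta_v}{p_v-\ell_v}\le\theta U+\frac N{8\theta d}.
\end{equation}
The label $\ell_v$ may be correlated with $\zeta_v$, but it takes at most $q+1$ values. For a fixed vertex $v$ and a deterministic $y\in\Mac$, define
\[
 M_v(y):=\sum_{u<v}A_{uv}\Big(\theta\ip{\eta_u}{y-\ell_u}-\frac{\theta^2}4|y-\ell_u|^2\Big).
\]
Given $\cF_{u-1}$, the vector $w=y-\ell_u$ is fixed. The variable $\ip{\eta_u}w$ is then centred and lies in an interval of length $\max_kw^{(k)}-\min_kw^{(k)}\le\sqrt2|w|$. Hoeffding's lemma gives
\[
 \E\big[e^{\theta\ip{\eta_u}w}\mid\cF_{u-1}\big]\le e^{\theta^2|w|^2/4}.
\]
As $A_{uv}\in\{0,1\}$, successive conditioning shows that $\E e^{M_v(y)}\le1$. By Jensen's inequality,
\[
 \E M_v(\ell_v)\le\log\E\sum_{y\in\Mac}e^{M_v(y)}\le\log(q+1).
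\]
Since $\E\ip{\eta_u}{\ell_u}=0$, this says that
\[
 \theta d\,\E\ip{\zeta_v}{\ell_v}\le\frac{\theta^2}4\sum_{u<v}A_{uv}\E|\ell_v-\ell_u|^2+\log(q+1).
\]
Dividing by $\theta d$ and summing over $v$ gives $\sum_v\E\ip{\zeta_v}{\ell_v}\le\theta T/8+N\log(q+1)/(\theta d)$. Adding~\eqref{eq:cross1} completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:stability}]
Put $T':=\sum_{u,v}J_{uv}\E|p_u-p_v|^2$. Because $J$ has row sums $1$,
\begin{equation}\label{eq:rows}
 \E\ip p{Jp}=\sum_v\E|p_v|^2-\tfrac12T'\qquad\text{and}\qquad T\le3T'+6U .
\end{equation}
The inequality comes from writing $\ell_u-\ell_v=(\ell_u-p_u)+(p_u-p_v)+(p_v-\ell_v)$. By~\eqref{eq:chain}, Lemma~\ref{lem:energy} with $x=0$, and $J_{vv}\le1/d$,
\[
 \cG(\rho)\le\sum_v\E\varphi(p_v)-\frac\beta2T'+2\beta\sum_v\E\ip{\zeta_v}{p_v}+\frac{\beta N}d .
\]
Lemma~\ref{lem:macro}(2) bounds the first sum by $N\Phi-\kappa U$. Since $U+T\le7U+3T'$, we have
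\[
 \kappa U+\frac\beta2T'\ge c_0(U+T),\qquad c_0:=\min\{\kappa/7,\beta/6\}.
\]
Lemma~\ref{lem:cross} with $\theta=c_0/(4\beta)$ now gives the claim with $c=c_0/2$.
\end{proof}

Next, we apply the proposition to the Gibbs measure and to its conditioned versions. This needs no information on the relative weights of the phases.

\begin{lemma}\label{lem:defect}
Let $\rho=\mu$, or let $\rho=\tilde\mu_x$ with $x\in\Mac$ and $N\ge2/r^2$. Then
\begin{equation}\label{eq:defect}
 U\le\frac{CN}d,\qquad\sum_{u,v}J_{uv}\Pp(\ell_u\ne\ell_v)\le\frac{CN}d,\qquad\E\cut(\ell)\le CN .
\end{equation}
\end{lemma}

\begin{proof}
The proof does not need $r$ to be admissible, so $\rho=\mu$ is the special case $r=2$. By Chebyshev's inequality,
\begin{equation}\label{eq:cheb}
 \nu_x(B_x^c)\le\frac1{Nr^2}\le\frac12 .
\end{equation}
The function $F(\sigma):=-\log\nu_x(\sigma)+\beta\sum_{u,v}J_{uv}\one_{\sigma_u=\sigma_v}$ satisfies $0\le F\le CN$ and $\E_{\nu_x}F\ge N\varphi(x)=N\Phi$. By~\eqref{eq:G}, the measure $\tilde\mu_x$ maximises $\cG$ among measures supported on $B_x$. Therefore
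\[
 \cG(\tilde\mu_x)\ge\cG(\tilde\nu_x)=\E_{\nu_x}[F\mid B_x]+\log\nu_x(B_x)\ge\E_{\nu_x}[F\one_{B_x}]-\log2\ge N\Phi-C .
\]
Proposition~\ref{prop:stability} gives $U+T\le CN/d$. Distinct macrostates are a fixed positive distance apart, so the second bound follows. The third follows from $\cut(\ell)=\frac d2\sum_{u,v}J_{uv}\one_{\ell_u\ne\ell_v}$.
\end{proof}

\subsection{Approximation result within a phase}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\rho$ be either $\mu$ or $\tilde\mu_x$. Let $L\in\Mac$ be a most frequent value of the labels, and put $n:=\#\{v:\ell_v\ne L\}$. Every other label class has at most $N/2$ vertices. Summing the sizes of their edge boundaries gives $hn\le2\cut(\ell)$, so $\E n\le CN/h$ by~\eqref{eq:defect}. Now
\[
 S(X)-L=\frac1N\sum_v\eta_v+\frac1N\sum_v(p_v-\ell_v)+\frac1N\sum_v(\ell_v-L).
\]
Use orthogonality for the first sum and Jensen's inequality for the other two. Since $\cS$ has diameter $\sqrt2$ and $h\le d\le N$, we obtain
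\begin{equation}\label{eq:SL}
 \E|S(X)-L|^2\le\frac3N\,(1+U+2\E n)\le\frac Ch .
\end{equation}

Now take $\rho=\tilde\mu_x$. On the event $L\ne x$ we have $|S(X)-L|\ge|L-x|-r$, which is at least a positive constant because $r$ is admissible. Thus~\eqref{eq:SL} gives $\Pp(L\ne x)\le C/h$, and
\[
 \sum_v\Pp(\ell_v\ne x)\le\E n+N\Pp(L\ne x)\le\frac{CN}h .
\]
From $|p_v-x|\le|p_v-\ell_v|+\sqrt2\,\one_{\ell_v\ne x}$, we deduce that
\begin{equation}\label{eq:px}
 \sum_v\E|p_v-x|\le\sqrt{NU}+\frac{CN}h\le C\Big(\frac N{\sqrt d}+\frac Nh\Big),
 \qquad\sum_v\E|p_v-x|^2\le\frac{CN}h .
\end{equation}
The first estimate and Lemma~\ref{lem:marton} give the Wasserstein bound in~\eqref{eq:main}. The second, with~\eqref{eq:chain} and Lemma~\ref{lem:macro}(3), gives the entropy bound. By~\eqref{eq:cheb}, $d_W(\nu_x,\tilde\nu_x)\le N\nu_x(B_x^c)\le r^{-2}$, so $\nu_x$ may be replaced by $\tilde\nu_x$ in the Wasserstein bound.

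For the last assertion, fix a radius $r=r(\beta,q)$ for which the closed balls around the macrostates are disjoint. We may assume $N\ge2/r^2$, since otherwise $d_W\le N\le C$. Let $B:=\bigcup_{y\in\Mac}B_y$. Outside $B$ we have $|S(X)-L|>r$, so~\eqref{eq:SL} for $\rho=\mu$ gives $\mu(B^c)\le C/h$. Set $w_y:=\mu(B_y)+\mu(B^c)/|\Mac|$. By joint convexity of $d_W$,
\[
 d_W\Big(\mu,\sum_yw_y\nu_y\Big)\le\sum_y\mu(B_y)\,d_W(\tilde\mu_y,\nu_y)+N\mu(B^c),
\]
and~\eqref{eq:main} applies to each term of the sum. If $\beta\ne\beta_c$, permutations of the colours act transitively on $\Mac$, so $w$ is uniform.
\end{proof}

\begin{remark}[Nearly regular graphs]\label{rmk:irregular}
For $\beta\ne\beta_c$, Theorem~\ref{thm:main} also holds for $J=A/d$ on connected graphs of \emph{average} degree $d$ with $\sum_v(\deg v-d)^2\le C_0Nd$. The constants then depend on $C_0$ too.

Indeed, $\sum_{u,v}J_{uv}=N$, $\norm J_F^2=N/d$ and $h\le d\le N$ remain true, so only~\eqref{eq:rows} changes. Put $\alpha_v:=\deg(v)/d-1$. Then $\sum_v\alpha_v=0$ and $\sum_v\alpha_v^2\le C_0N/d$. All macrostates have the same norm when $\beta\ne\beta_c$. The right-hand sides in~\eqref{eq:rows} therefore gain, respectively,
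\[
 \sum_v\alpha_v\E\big[|p_v|^2-|\ell_v|^2\big]\qquad\text{and}\qquad6\sum_v\alpha_v\E|p_v-\ell_v|^2 .
\]
Both are at most $C\sqrt{UN/d}\le\theta U+C^2N/(4\theta d)$ for any $\theta>0$. For small $\theta$, this is absorbed in Proposition~\ref{prop:stability}.
\end{remark}

\subsection{Approximation result without expansion}

The bound on $\E\cut(\ell)$ does not directly give the bound we need on the entropy of the labels. We therefore keep the labels on a sparse set of vertices only, and let each vertex copy a neighbour in that set.

\begin{lemma}\label{lem:compress}
Let $\rho=\mu$. There is a deterministic function $\Lambda$ of $\ell$, with values in $\Mac^V$, such that
\[
 H(\Lambda)+\sum_v\Pp(\Lambda_v\ne\ell_v)\le\frac{CN}d .
\]
\end{lemma}

\begin{proof}
Write $\varepsilon_{uv}:=\Pp(\ell_u\ne\ell_v)$. Let $(\omega_v)_{v\in V}$ be i.i.d.\ uniform on $[0,1]$ and independent of $X$. Let $W:=\{v:\omega_v\le d^{-1/2}\}$, and let $a(v)$ be the neighbour $u$ of $v$ with the smallest $\omega_u$. Fix $x_0\in\Mac$. Set $\Lambda_v:=\ell_{a(v)}$ if $a(v)\in W$, and $\Lambda_v:=x_0$ otherwise. Below, $H$ and $\Pp$ are computed with $\omega$ fixed, and $\E_\omega$ averages over $\omega$.

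The vertex $a(v)$ is uniform among the $d$ neighbours of $v$. It lies outside $W$ with probability $(1-d^{-1/2})^d\le e^{-\sqrt d}\le2/d$. By~\eqref{eq:defect},
\begin{equation}\label{eq:comp1}
 \E_\omega\sum_v\Pp(\Lambda_v\ne\ell_v)\le\sum_{u,v}J_{uv}\varepsilon_{uv}+\frac{2N}d\le\frac{CN}d .
\end{equation}

For fixed $\omega$, the array $\Lambda$ is a function of $(\ell_v)_{v\in W}$. Apply the chain rule to these labels in increasing order of $\omega_v$. If $v\in W$ and $\omega_{a(v)}<\omega_v$, then $a(v)$ belongs to $W$ and precedes $v$. In this case $v$ contributes at most $H(\ell_v\mid\ell_{a(v)})$. Otherwise it contributes at most $\log(q+1)$, and the event $\omega_{a(v)}\ge\omega_v$ has probability at most $1/d$.

By symmetry, the probability that $v\in W$ and $a(v)=u$ is the same for all neighbours $u\ne v$ of $v$. It is therefore at most $2d^{-3/2}$. Fano's inequality gives $H(\ell_v\mid\ell_u)\le C\sqrt{\varepsilon_{uv}}$. By Cauchy--Schwarz and~\eqref{eq:defect},
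\begin{equation}\label{eq:comp2}
 \E_\omega H(\Lambda)\le\frac{CN}d+\frac C{\sqrt d}\sum_{u,v}J_{uv}\sqrt{\varepsilon_{uv}}
 \le\frac{CN}d+\frac C{\sqrt d}\Big(N\sum_{u,v}J_{uv}\varepsilon_{uv}\Big)^{1/2}\le\frac{CN}d .
\end{equation}
Adding~\eqref{eq:comp1} and~\eqref{eq:comp2} shows that some value of $\omega$ has the required property.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:decomp}]
Take $\Lambda$ from Lemma~\ref{lem:compress}. Changing one label changes the cut by at most $d$, so $\E\cut(\Lambda)\le CN$ by~\eqref{eq:defect}. Since $\Lambda$ is a function of $X$,
\begin{align*}
 \E\,\KL{\mu(\,\cdot\mid\Lambda)}{\nu_\Lambda}
 &=H(\Lambda)+\E\log\frac{\mu(X)}{\nu_\Lambda(X)}\\
 &=H(\Lambda)+\sum_v\E\log\frac{p_v^{(X_v)}}{\ell_v^{(X_v)}}+\sum_v\E\log\frac{\ell_v^{(X_v)}}{\Lambda_v^{(X_v)}} .
\end{align*}
Conditioning on $\cF_{v-1}$ shows that the first sum equals $\sum_v\E\KL{p_v}{\ell_v}$, which is at most $CU$ by Lemma~\ref{lem:macro}(3). The coordinates of the macrostates are bounded away from zero, so the second sum is at most $C\sum_v\Pp(\Lambda_v\ne\ell_v)$. All three terms are thus at most $CN/d$. The Wasserstein bounds follow from convexity of $d_W$, Lemma~\ref{lem:marton} applied to each conditional measure, and Jensen's inequality.
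\end{proof}

\subsection{A matching lower bound}

We now work under the hypotheses of Theorem~\ref{thm:lower}, with $\rho=\tilde\mu_x$. Since $N\ge d\ge d_0$, we may assume that $N\ge\max\{2/r^2,\,2\sqrt2/r\}$. Let $(X,Y)$ be the coupling of $\tilde\mu_x$ and $\nu_x$ from Lemma~\ref{lem:marton}. By~\eqref{eq:px} and $h\ge\delta d$,
\begin{equation}\label{eq:Ux}
 U_x:=\sum_v\E|p_v-x|^2\le\frac{CN}d,\qquad\E\,d_H(X,Y)\le\frac{CN}{\sqrt d}.
\end{equation}
We first find a quadratic form whose means under the two measures differ by order $N/\sqrt d$. We then make it Lipschitz by subtracting a convex function.

Since $q\ge3$, there are colours $j\ne k$ with $x^{(j)}=x^{(k)}$. Put $\gamma:=2x^{(j)}$, and define $z(\sigma)\in\{-1,0,1\}^V$ by $z(\sigma)_v:=\one_{\sigma_v=j}-\one_{\sigma_v=k}$. Write $z:=z(X)$ and $z':=z(Y)$. The coordinates of $z'$ are independent and centred.

Let $\Pi$ be the orthogonal projection onto the span of the eigenvectors of $J$ with positive eigenvalue. Let $P$ be $\Pi$ with its diagonal set to zero. Both $\Pi$ and its diagonal part lie between $0$ and $I$, so $\norm P_{\mathrm{op}}\le1$. Since $J$ has zero diagonal,
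\begin{equation}\label{eq:trace}
 \tr(JP)=\tr(J\Pi)=\frac1{2d}\sum_i|\lambda_i(A)|\ge\frac{\delta N}{2\sqrt d}.
\end{equation}
For $K\ge1$ and $y\in\R^V$, define
\[
 t_K(y):=\Big(\sum_v\big(|(Py)_v|-K\big)_+^2\Big)^{1/2},\qquad\varepsilon:=e^{-K^2/4}+d^{-1/4}.
\]
The constants $C$ below do not depend on $K$.

The rows of $P$ have norm at most $1$, so Hoeffding's inequality gives $\Pp(|(Pz')_v|>a)\le2e^{-a^2/2}$. Integrating this yields $\E t_K(z')^2\le4Ne^{-K^2/2}$. The function $t_K$ is $1$-Lipschitz, being the distance from $Py$ to a cube. Also $|z-z'|^2\le4d_H(X,Y)$. Hence~\eqref{eq:Ux} implies
\begin{equation}\label{eq:tail}
 \E t_K(z)^2\le C\varepsilon^2N .
\end{equation}

\begin{lemma}\label{lem:signal}
We have $\E\ip z{Pz}\ge\beta\gamma^2\tr(JP)-CKN/d-C\varepsilon N/\sqrt d$.
\end{lemma}

\begin{proof}
Let $m_v:=\sum_uJ_{vu}\chi_u$, and let $\mathcal E$ be the event $|S(X)-x|>r/2$. From $m-x=J(p-x)+J\eta$, and the corresponding decomposition of $S(X)-x$, we get
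\begin{equation}\label{eq:fields}
 \sum_v\E|m_v-x|^2\le2U_x+2\norm J_F^2\le\frac{CN}d,\qquad
 \Pp(\mathcal E)\le\frac4{r^2}\cdot\frac{2U_x+2}N\le\frac Cd .
\end{equation}
Outside $\mathcal E$, every recolouring of one vertex stays in $B_x$. There, the conditional law of $X_v$ given the other spins is $g(m_v)$. Since $g(x)=x$ and $x^{(j)}=x^{(k)}$, the function $g^{(j)}-g^{(k)}$ vanishes at $x$ and has gradient $\beta\gamma(e_j-e_k)$ there. Taylor's theorem gives
\[
 \big|\E[z_v\mid(X_u)_{u\ne v}]-\beta\gamma(Jz)_v\big|\le C|m_v-x|^2+C\one_{\mathcal E}.
\]
Since $P_{vv}=0$, the quantity $(Pz)_v$ depends only on $(X_u)_{u\ne v}$. Multiplying by it, summing over $v$ and taking expectations, we obtain
\begin{equation}\label{eq:DLR}
 \big|\E\ip z{Pz}-\beta\gamma\,\E\ip z{JPz}\big|
 \le C\sum_v\E\big[|m_v-x|^2|(Pz)_v|\big]+C\,\E\big[\one_{\mathcal E}\norm{Pz}_1\big].
\end{equation}
As $\norm{Pz}_1\le\sqrt N|z|\le N$, the last term is at most $CN/d$. For the sum, note that
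\[
 |m_v-x|^2|(Pz)_v|\le K|m_v-x|^2+\sqrt2\,|m_v-x|\,\big(|(Pz)_v|-K\big)_+ .
\]
By Cauchy--Schwarz, \eqref{eq:tail} and~\eqref{eq:fields}, the right-hand side of~\eqref{eq:DLR} is at most $CKN/d+C\varepsilon N/\sqrt d$.

It remains to estimate $\E\ip z{\Gamma z}$ for $\Gamma:=JP$. This matrix has $\norm\Gamma_{\mathrm{op}}\le1$ and $\norm\Gamma_F^2\le N/d$. Write $z=b+\xi$, where $b_v:=p_v^{(j)}-p_v^{(k)}$. Then $\E|b|^2\le2U_x$, and the $\xi_v$ are martingale differences with $\E\xi_v^2\le1$. Moreover,
\[
 |\E\xi_v^2-\gamma|=\big|\E[p_v^{(j)}+p_v^{(k)}-b_v^2]-\gamma\big|\le C\,\E|p_v-x| .
\]
By orthogonality, $\E\ip\xi{\Gamma\xi}=\sum_v\Gamma_{vv}\E\xi_v^2$, and both $\E|\Gamma\xi|^2$ and $\E|\Gamma^\top\xi|^2$ are at most $\norm\Gamma_F^2$. Expanding and using Cauchy--Schwarz gives
\[
 |\E\ip z{\Gamma z}-\gamma\tr\Gamma|\le2U_x+C\norm\Gamma_F\sqrt{U_x}\le\frac{CN}d .
\]
Inserting this into~\eqref{eq:DLR} proves the lemma.
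\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
The upper bound is contained in~\eqref{eq:Ux}. For the lower bound, let $M:=2I+P$, so that $I\preceq M\preceq3I$, and let $\mathcal Q:=[-K-2,K+2]^V$. For $y\in\R^V$, define
\[
 F(y):=\max_{\tau\in\mathcal Q}\big\{2\ip\tau y-\ip\tau{M^{-1}\tau}\big\},\qquad
 R(y):=\min_{\tau\in\mathcal Q}\ip{My-\tau}{M^{-1}(My-\tau)} .
\]
Expanding the square shows that $F(y)=\ip y{My}-R(y)$. Our test function is
\[
 f(\sigma):=F(z(\sigma))-2|z(\sigma)|^2=\ip{z(\sigma)}{Pz(\sigma)}-R(z(\sigma)).
\]
The function $F$ is $2(K+2)$-Lipschitz for the $\ell_1$ norm. The first expression for $f$ therefore shows that $f$ is $(4K+10)$-Lipschitz for $d_H$.

The function $R$ is convex, being the minimum of a jointly convex function over a convex set. The optimiser $\tau^*(y)$ is unique, so $F$ is differentiable with gradient $2\tau^*(y)$. Thus $\nabla R(y)=2(My-\tau^*(y))$. For $y\in[-1,1]^V$, the bounds on $M$ give
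\[
 |\nabla R(y)|^2\le12R(y)\le12\dist(My,\mathcal Q)^2\le12\,t_K(y)^2 .
\]
By convexity, $R(z)-R(z')\le\ip{\nabla R(z)}{z-z'}$. Conditioning on $X$ and using Lemma~\ref{lem:marton}, \eqref{eq:Ux} and~\eqref{eq:tail}, we obtain
\[
 \E R(z)-\E R(z')\le2\sum_v\E\big[|\partial_vR(z)|\,\Pp(Y_v\ne X_v\mid X)\big]
 \le C\sqrt{U_x\,\E t_K(z)^2}\le\frac{C\varepsilon N}{\sqrt d}.
\]
Finally, $\E\ip{z'}{Pz'}=0$ because $P$ has zero diagonal. Lemma~\ref{lem:signal} and~\eqref{eq:trace} now yield
\[
 (4K+10)\,d_W(\tilde\mu_x,\nu_x)\ge\E f(X)-\E f(Y)
 \ge\frac N{\sqrt d}\Big(\frac{\beta\gamma^2\delta}2-Ce^{-K^2/4}-Cd^{-1/4}-CKd^{-1/2}\Big).
\]
Choose first $K$ and then $d_0$ large enough that the bracket is at least $\beta\gamma^2\delta/4$.
\end{proof}

\appendix

\section{Deferred proofs}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:macro}]
At $\beta=\beta_c$, the point $\hat e$ maximises $\varphi$. Hence $H(s)+\beta_c|s|^2\le\log q+\beta_c/q$. This is Part~(1), since $|s|^2-1/q=|s-\hat e|^2$.

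Each $x\in\Mac$ has positive coordinates. The Lagrange condition says that $2\beta x^{(k)}-\log x^{(k)}$ does not depend on $k$, which means that $g(x)=x$. Also, $\log a\le a-1$ gives $\KL sx\le\sum_k(s^{(k)}-x^{(k)})^2/x^{(k)}$. This proves Part~(3).

For Part~(2), by Taylor's theorem and compactness, it suffices to show that
\[
 Q_x(w):=-\ip w{\nabla^2\varphi(x)w}=\sum_k\Big(\frac1{x^{(k)}}-2\beta\Big)(w^{(k)})^2>0
\]
for each $x\in\Mac$ and each $w\ne0$ with coordinate sum zero. This nondegeneracy is known~\cite[Proposition~2.2]{EW}, and we include a short argument. If $x=\hat e$, it follows from $\beta\le\beta_c<q/2$.

Otherwise, we may assume that $x$ is the vector~\eqref{eq:ordered}. Let $\psi(t)$ be the value of $\varphi$ at~\eqref{eq:ordered}, regarded as a function of $t\in(0,1)$. Then
\[
 \psi''(t)=\frac{2\beta q}{q-1}-\frac1{t(1-t)},\qquad\psi'''(t)=\frac{1-2t}{t^2(1-t)^2}.
\]
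At the maximiser $t=t(\beta)>1/2$, we have $\psi'(t)=0$ and $\psi'''(t)\ne0$. This forces $\psi''(t)<0$, and in particular $(q-1)/(1-t)>2\beta qt>2\beta$. Write
\[
 w=a\Big(1,-\frac1{q-1},\dots,-\frac1{q-1}\Big)+(0,w'),
\]
where $w'\in\R^{q-1}$ has coordinate sum zero. Then
\[
 Q_x(w)=-\psi''(t)\,a^2+\Big(\frac{q-1}{1-t}-2\beta\Big)|w'|^2>0 .\qedhere
\]
\end{proof}

\end{document}
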